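\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observ}{Observation}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\lca}{\mathsf{lca}}
\newcommand{\mast}{\mathsf{mast}}
\newcommand{\rmast}{\mathsf{rmast}}
\newcommand{\fa}{\mathsf{fa}}
\newcommand{\rfa}{\mathsf{rfa}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cu}{\mathbf{u}}
\newcommand{\ca}{\mathbf{a}}
\newcommand{\cb}{\mathbf{b}}
\newcommand{\bparagraph}[1]{\smallskip\noindent\textbf{#1.}}

\title{On the Extremal Maximum Agreement Subtree Problem\\ for Trees of Given Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
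Two binary phylogenetic trees on $n$ leaves always agree on $\Omega(\log n)$ leaves, and in general no more is true. We study how this guarantee depends on the shapes of the trees. For $k$ balanced trees we prove that the worst labeling leaves an agreement subtree of size $n^{\gamma}$, where $\gamma=2/\big(k(\log k+\log\log k+O(1))\big)$. No other shapes do asymptotically better, and uniformly random shapes give $n^{\Theta(1/(k\log k))}$. For two trees we determine the logarithm of the extremal size, up to a constant factor, at every height. At height $n^{\theta}$ we find its exact order, $(\log n)^{d}/(\log\log n)^{d-1}$ with $d=\lceil 1/\theta\rceil$.
\end{abstract}

\section{Introduction}
How large a subtree must two binary phylogenetic trees on the same $n$ leaves share? The question goes back to Kubicka, Kubicki and McMorris~\cite{KKM}, who observed that a caterpillar and a balanced tree share only $O(\log n)$ leaves. Following work of Steel and Sz\'ekely~\cite{SS} and of Martin and Thatte~\cite{MT}, Markin~\cite{Markin} proved the matching lower bound. For a fixed number $k\ge3$ of arbitrary trees, Currie et al.~\cite{Currie} recently obtained a lower bound that is a fourfold iterated logarithm.

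The logarithmic answer comes from one extreme pair of shapes, and much less is known about other shapes. Martin and Thatte showed that two balanced trees agree on a power of $n$ leaves. They conjectured that the truth is $\sqrt n$, which is the order attained by random labelings~\cite{MS}. Bordewich et al.~\cite{Bordewich} refuted the conjecture and raised the lower bound to $n^{0.17}$. The method of~\cite{MT} can be iterated over more trees, but each new tree then costs a constant factor in the exponent.

In this work we solve the balanced problem asymptotically in the number of trees. The analogue of the Martin--Thatte conjecture would put the exponent at $1/k$. We prove that it is
\[
\frac{2}{k\,(\log k+\log\log k+O(1))},
\]
for rooted and unrooted trees alike (Theorem~\ref{thm:main}). The upper bound holds for \emph{all} shapes, and the lower bound holds whenever the average leaf depth is $O(\log n)$. Uniformly random shapes are much deeper, yet they too have an agreement subtree of size $n^{\Omega(1/(k\log k))}$ under every labeling (Corollary~\ref{cor:random}).

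We then follow the extremal function as the height $h$ of the trees grows. For every fixed number of rooted trees we find the asymptotics of the exponent as $h/\log n\to\infty$ (Theorem~\ref{thm:rooted}); for three trees it involves the golden ratio. For two unrooted trees we cover the whole range from balanced to unrestricted shapes (Theorem~\ref{thm:two}). In particular, two trees of height at most $n^\theta$ are guaranteed to agree on
\[
\Theta\!\left(\frac{(\log n)^{d}}{(\log\log n)^{d-1}}\right)\text{ leaves},\qquad d=\lceil 1/\theta\rceil ,
\]
and no more. Markin's theorem is the first step of this staircase. We do not determine the exponent for exactly two balanced trees.

Several ingredients have predecessors. Our weighted bound develops the induction of Martin and Thatte, which essentially contains the case $k=2$ of the lower bound in Theorem~\ref{thm:rooted}. Splitting two large sets in many structures at once appears in~\cite{GMT} for permutations and in~\cite{SY} for trees. Oppositely ordered caterpillars, packed into balanced trees, are the idea behind the counterexample in~\cite{Bordewich}. From~\cite{Markin} we take the alternative between a good split and a long unrooted caterpillar.

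\section{Preliminaries}
All trees are rooted and binary, with leaves bijectively labeled by a set $X$ of size $n\ge2$. The \emph{depth} of a leaf is its distance from the root, and the \emph{height} is the largest depth. A tree is \emph{balanced} if all its leaves have the same depth. A \emph{shape} is a tree without labels. Logarithms are to base $2$, and $[s]=\{1,\dots,s\}$.

Two nonempty leaf sets are \emph{separated} in $T$ if their least common ancestors are incomparable. For $|Y|\ge2$, the two children of $\lca_T(Y)$ divide $Y$ into two sides, which form the \emph{root split} of $Y$ in $T$.

\bparagraph{Agreement}
A set $Y\subseteq X$ is a \emph{rooted agreement set} of $T_1,\dots,T_k$ if the restrictions $T_i|Y$ are all equal. It is an \emph{unrooted agreement set} if they become equal when their roots are suppressed. The largest sizes of such sets are denoted by $\rmast(T_1,\dots,T_k)$ and $\mast(T_1,\dots,T_k)$, so $\rmast\le\mast$. The second number does not depend on the roots, so our results on $\mast$ apply to unrooted trees, rooted on any edge.

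The \emph{forced agreement} $\fa(\tau_1,\dots,\tau_k)$ of $k$ shapes with $n$ leaves is the minimum of $\mast$ over all their labelings. Its rooted version is $\rfa$. We write $\rmast_k(n,h)$ for the minimum of $\rmast$ over $k$ trees of height at most $h$, and $\mast(n,h)$ for the minimum of $\mast$ over two such trees.

\begin{observ}\label{obs:glue}
Subsets of agreement sets are agreement sets. Let $Z_1,\dots,Z_r$ be rooted agreement sets that are pairwise separated in every tree. If one leaf from each $Z_i$ gives a rooted (unrooted) agreement set, then $\bigcup_i Z_i$ is a rooted (unrooted) agreement set. For $r=2$ the union is always a rooted agreement set.
\end{observ}

\begin{lemma}\label{lem:unroot}
Let $Y$ be an unrooted agreement set of $T_1,\dots,T_k$ with common unrooted tree $U$. If every path of $U$ has at most $p$ edges, then $|Y|\le(kp+1)\,\rmast(T_1,\dots,T_k)$. In particular, $\mast\le(2kh+1)\,\rmast$ for trees of height at most $h$.
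\end{lemma}
\begin{proof}
We may assume $|Y|\ge2$. Each $T_i|Y$ is $U$ rooted on some edge $e_i$. The smallest subtree $W$ of $U$ containing $e_1,\dots,e_k$ has at most $kp$ edges. Deleting them leaves at most $kp+1$ components. In all $k$ rootings, each component hangs below its unique vertex in $W$. Hence its labeled leaves form a rooted agreement set.
\end{proof}

\bparagraph{Caterpillars}
A rooted \emph{caterpillar} is a tree in which every internal node has a leaf child. Suppressing its root gives an unrooted caterpillar. The Erd\H{o}s--Szekeres theorem~\cite{ES}, applied to the orders of the leaves along two caterpillars, gives the following.

\begin{observ}\label{obs:cat}
If $T|Y$ and $S|Y$ are caterpillars and $|Y|\ge m^2$, then $\mast(T,S)\ge m$.
\end{observ}

\bparagraph{Two parameters}
For $x\ge2$ put $\lambda(x)=\log x+\log\log x$. Then $\lambda(xy)\le\lambda(x)+3\log y$ for $y\ge1$. For $k\ge2$ let $\kappa=\kappa_k$ be the positive solution of
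\begin{equation}\label{eq:kappa}
2^{-\lfloor k/2\rfloor/\kappa}+2^{-\lceil k/2\rceil/\kappa}=1 .
\end{equation}
The first term is at least $1/2$ and the product of the terms is at most $1/4$, so $\lfloor k/2\rfloor\le\kappa\le k/2$. Thus $\kappa_k=k/2$ for even $k$. Also $\kappa_3=1/\log\varphi$, where $\varphi$ is the golden ratio.

\section{Weighted lower bound result}
This section proves an inequality that supplies all of our polynomial lower bounds. Let $0<\varepsilon\le1$. An \emph{$\varepsilon$-weighting} of a tree gives each edge a positive weight, in such a way that the weights $w,w'$ of the two edges below any internal node satisfy
\[
w+\varepsilon w'\le1\qquad\text{and}\qquad w'+\varepsilon w\le1 .
\]
For a leaf $x$ below a node $u$, let $w(u,x)$ be the product of the weights on the path from $u$ to $x$. We write $w(x)$ when $u$ is the root.

\begin{theorem}\label{thm:weighted}
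Let $k\ge2$, and let $w_i$ be an $\varepsilon$-weighting of $T_i$ for each $i\in[k]$. Then
\[
\rmast(T_1,\dots,T_k)\ge\Big(\sum_{x\in X}\prod_{i=1}^k w_i(x)\Big)^{\alpha},\qquad \alpha=\frac1{\kappa_k\log(4/\varepsilon)} .
\]
\end{theorem}

\bparagraph{Set up}
A \emph{cell} is a tuple $\cu=(u_1,\dots,u_k)$, where $u_i$ is a node of $T_i$. Let $X(\cu)$ be the set of leaves lying below $u_i$ in $T_i$ for every $i$, and put
\[
F(\cu)=\sum_{x\in X(\cu)}\prod_{i=1}^kw_i(u_i,x)\le|X(\cu)| .
\]
Suppose $u_i$ is internal. \emph{Moving} $\cu$ to a child of $u_i$ means replacing $u_i$ by that child. The child is \emph{good} for $\cu$ if this move does not decrease $F$.

\begin{observ}\label{obs:move}
One of the two moves keeps at least half of $F(\cu)$. If neither child is good, then both moves keep at least $\varepsilon F(\cu)$.
\end{observ}
Indeed, the values $F',F''$ after the two moves satisfy $F=wF'+w'F''$ with $w,w'\le1$. This gives the first statement. If $F'<F$, then $w'F''\ge(1-w)F\ge\varepsilon w'F$, and the second statement follows by symmetry.

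\bparagraph{Construction proof}
Algorithm~\ref{alg:split} pulls two copies of a cell apart, one tree at a time.

\begin{algorithm}[!h]
\caption{Splitting a cell $\cu$}\label{alg:split}
\begin{algorithmic}[1]
\State $\ca:=\cu$, $\cb:=\cu$;
\For{$i=1,\dots,k$}
 \While{$a_i=b_i$}
  \If{$a_i$ is a leaf} \textbf{fail};
  \ElsIf{some child of $a_i$ is good for both cells} move both cells to it;
  \ElsIf{each cell has a good child} move each cell to its good child;
  \Else
   \State Select a cell that has no good child;
   \State Move the other cell so that it keeps at least half of its value;
   \State Move the selected cell to the remaining child.
  \EndIf
 \EndWhile
\EndFor
\State \Return $\ca,\cb$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:split}
If $F(\cu)>(4/\varepsilon)^{\kappa}$, then Algorithm~\ref{alg:split} returns cells such that $X(\ca)$ and $X(\cb)$ are separated in every tree and, for some integer $0\le j\le k$,
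\[
F(\ca)\ge 2^{-k}(2\varepsilon)^{j}F(\cu),\qquad F(\cb)\ge2^{-k}(2\varepsilon)^{k-j}F(\cu).
\]
\end{lemma}
\begin{proof}
A completed round $i$ ends with $a_i$ and $b_i$ being siblings. By Observation~\ref{obs:move}, it multiplies one of $F(\ca),F(\cb)$ by at least $\varepsilon$ and the other by at least $1/2$. This proves the lemma unless the algorithm fails. At a failure each cell contains at most one leaf, so $F(\ca)F(\cb)\le1$. But at most $k-1$ rounds have been completed and $2\kappa\ge k-1$, so $F(\ca)F(\cb)\ge(\varepsilon/2)^{k-1}F(\cu)^2>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We show by induction on $|X(\cu)|$ that $X(\cu)$ contains a rooted agreement set of size at least $F(\cu)^\alpha$. The theorem is the case where $\cu$ consists of the roots.

If $F(\cu)^\alpha\le2$, the claim holds because $F(\cu)\le|X(\cu)|$ and any set of at most two leaves is an agreement set. Otherwise Lemma~\ref{lem:split} applies. Put $y=(2\varepsilon)^\alpha$. Induction and Observation~\ref{obs:glue} give a rooted agreement set of size at least
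\[
F(\ca)^\alpha+F(\cb)^\alpha\ge F(\cu)^\alpha\,2^{-k\alpha}(y^j+y^{k-j})\ge F(\cu)^\alpha\,2^{-k\alpha}\big(y^{\lfloor k/2\rfloor}+y^{\lceil k/2\rceil}\big),
\]
where the last step uses convexity in $j$. For $g\in\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$ we have $k\le3g$, and hence $2^{-k\alpha}y^g\ge(\varepsilon/4)^{\alpha g}=2^{-g/\kappa}$. Equation~\eqref{eq:kappa} completes the induction.
\end{proof}

Constant weights give a bound in terms of average leaf depth, which is the Sackin index divided by $n$.

\begin{corollary}\label{cor:depth}
If the average leaf depths of $T_1,\dots,T_k$ sum to at most $K\log n$, where $K\ge2$, then
\[
\rmast(T_1,\dots,T_k)\ge n^{1/(\kappa_k(\lambda(K)+9))}.
\]
\end{corollary}
\begin{proof}
Put $t=\log K\ge1$ and $\varepsilon=\ln2/(2Kt)$, and give every edge the weight $1/(1+\varepsilon)$. By Jensen's inequality, the sum in Theorem~\ref{thm:weighted} is at least $n(1+\varepsilon)^{-K\log n}\ge n^{1-1/(2t)}$. Moreover,
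\[
\frac{\log(4/\varepsilon)}{1-1/(2t)}\le(t+\log t+3.6)\Big(1+\frac1t\Big)\le\lambda(K)+9 .\qedhere
\]
\end{proof}

Uniformly random shapes have average depth of order $\sqrt n$, so they need non-constant weights. We treat them as part of Aldous's \emph{beta-splitting} family~\cite{Aldous}. For $\beta>-2$, a node with $m$ leaves sends $j\in[m-1]$ of them to its first child with probability proportional to
\[
\frac{\Gamma(\beta+j+1)\,\Gamma(\beta+m-j+1)}{j!\,(m-j)!},
\]
and the two subtrees are then generated independently. The case $\beta=0$ is the Yule--Harding model. The case $\beta=-3/2$ gives the shape of a uniformly random labeled tree.

\begin{corollary}\label{cor:random}
For each $\beta>-2$ there is $c_\beta>0$ with the following property. Fix $k\ge2$, and let $\tau_1,\dots,\tau_k$ be beta-splitting shapes with $n$ leaves, not necessarily independent. Then $\rfa(\tau_1,\dots,\tau_k)\ge n^{c_\beta/(k\log k)}$ with probability tending to $1$ as $n\to\infty$.
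\end{corollary}
\begin{proof}
Implicit constants depend only on $\beta$. Put $t=\min(1,(\beta+2)/2)$, $\delta=t/(4k)$ and $\varepsilon=\delta/(16R)$, where $R\ge1$ is chosen below. Consider a node with $m$ leaves whose smaller child has $\xi m$ of them, and let $p=\min(1,R\xi)$. Give the edge to the smaller child the weight $w=(1-\varepsilon)p$, and the other edge the weight $w'=1-\varepsilon p$. This defines an $\varepsilon$-weighting.

We claim that $\E\sum_xw(x)^{-t}\le n^{1+\delta}$. By induction on the number of leaves, it suffices to show that $\E G\le1$ for every $m\ge2$, where
\[
G=\xi^{1+\delta}w^{-t}+(1-\xi)^{1+\delta}(w')^{-t}.
\]
We have $\xi^\delta\le2^{-\delta}\le1-\delta/2$, and $(1-y)^{-t}\le1+2y$ for $0\le y\le1/2$. Therefore
\[
G\le\xi\Big(1-\frac\delta2\Big)(1+2\varepsilon)p^{-t}+1-\xi+2\varepsilon R\xi
\le1-\frac{\delta}{4}\,\xi+2\xi(R\xi)^{-t}\,\mathbf 1_{\{\xi<1/R\}} .
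\]
For $1\le j\le m/2$, the probability that $\xi m=j$ is proportional to $j^\beta$ up to bounded factors. Since $t<\beta+2$,
\[
\frac{\E\big[\xi(R\xi)^{-t}\mathbf 1_{\{\xi<1/R\}}\big]}{\E\xi}
=O\bigg(\frac{\sum_{1\le j<m/R}j^{\beta+1}(Rj/m)^{-t}}{\sum_{1\le j\le m/2}j^{\beta+1}}\bigg)=O\big(R^{-(\beta+2)}\big).
\]
A suitable $R=O(k^{1/(\beta+2)})$ makes this ratio at most $\delta/8$, which proves the claim.

Call a leaf \emph{bad} if $w(x)<n^{-1/(2k)}$. By the claim, the expected number of bad leaves in a shape is at most $n^{1+\delta-t/(2k)}=n^{1-\delta}$. So with probability tending to $1$, each of the $k$ shapes has at most $n/(2k)$ bad leaves. Then, under every labeling, at least $n/2$ labels are bad in no tree, and the sum in Theorem~\ref{thm:weighted} is at least $\sqrt n/2$. Finally, $\kappa_k\log(4/\varepsilon)=O(k\log k)$.
\end{proof}

\section{Asymptotics of the forced agreement of many trees}
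We now match Corollary~\ref{cor:depth} with a labeling that works for arbitrary shapes. This gives our main result.

\begin{theorem}\label{thm:main}
Let $\tau_1,\dots,\tau_k$ be shapes with $n$ leaves, where $k\ge2$.
\begin{itemize}
\item[(i)] If each shape has average leaf depth at most $C\log n$, where $C\ge1$, then
\[
\fa(\tau_1,\dots,\tau_k)\ge\rfa(\tau_1,\dots,\tau_k)\ge n^{2/(k(\lambda(k)+3\log C+9))}.
\]
\item[(ii)] There is an absolute constant $c$ such that, if $\lambda(k)>c$ and $n\ge n_0(k)$, then for all shapes
\[
\rfa(\tau_1,\dots,\tau_k)\le\fa(\tau_1,\dots,\tau_k)\le n^{2/(k(\lambda(k)-c))}.
\]
\end{itemize}
\end{theorem}

Part (i) is Corollary~\ref{cor:depth} with $K=Ck$. The two parts determine the exponent for balanced shapes, where $C=1$. They also determine it for Yule--Harding shapes, whose height is $O(\log n)$ with high probability~\cite{Devroye}. For every beta-splitting model, part (ii) and Corollary~\ref{cor:random} show that the exponent is $\Theta(1/(k\log k))$. It remains to prove part (ii).

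\bparagraph{Set up}
A \emph{comb} in a shape is a sequence $P_1,\dots,P_s$ of disjoint leaf sets of equal size with the following property. There is a root-to-leaf path such that all these leaves branch off it, and for $i<j$ every leaf of $P_i$ branches off strictly before every leaf of $P_j$. We also call the union of the parts a comb.

\begin{observ}\label{obs:comb}
If a subset $Y$ of a comb meets at least two parts, then one side of the root split of $Y$ lies inside the first part that $Y$ meets.
\end{observ}

\begin{lemma}\label{lem:comb}
Every set $Z$ of at least $2^st$ leaves contains a comb with $s$ parts of size $t$. Consequently, any set whose size is a multiple of $st$ can be divided into classes of size $st$, all but at most $2^s$ of which are such combs.
\end{lemma}
\begin{proof}
Walk down from the root, always entering a child with at least as many leaves of $Z$ as its sibling. In each round, walk until at least $t$ leaves of $Z$ have branched off, and use $t$ of them as the next part. If a round starts with $N>t$ leaves of $Z$ below the current node, then it can be completed. Before its last step more than $N-t$ leaves remain, so it ends with $N'\ge(N-t)/2$ leaves. Thus $N'+t\ge(N+t)/2$, and each of the first $s$ rounds starts with $N+t>2t$.

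For the second statement, remove combs until fewer than $2^st$ leaves remain, and divide these arbitrarily.
\end{proof}

\bparagraph{Construction proof}
We pair up the shapes and label the combs in each pair in opposite directions. Lemma~\ref{lem:comb} leaves a few exceptional classes. One spare shape is enough to absorb them, because we may choose the pairs afresh at every step.

\begin{lemma}\label{lem:allshapes}
Let $g\ge3$ and $s\ge2g+1$ satisfy $2^s\le s^{g-2}$. Any $2g+1$ shapes with $n$ leaves can be labeled so that $\rmast\le2^{s+1}s^{g-1}\,n^{1/(g\log s)}$.
\end{lemma}
\begin{proof}
A \emph{bundle of order $\ell$} is a tuple $(Z_1,\dots,Z_{2g+1})$, where $Z_i$ is a set of $s^{g\ell}$ leaves of the $i$th shape. For $\ell\ge1$ we also require that at least $2g$ of these sets are combs with $s$ parts. We claim that the sets of such a bundle can be labeled by a common label set so that every rooted agreement set has size at most $2^\ell$.

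The claim is trivial for $\ell=0$, so let $\ell\ge1$. Renumber the shapes so that $Z_1,\dots,Z_{2g}$ are combs, and divide $Z_{2g+1}$ arbitrarily into $s$ equal parts. Number the parts of $Z_i$ by $1,\dots,s$, in comb order if $i\le2g$ is odd and in reverse comb order if $i$ is even. Put $j(i)=\lceil i/2\rceil$ for $i\le2g$, and $j(2g+1)=1$.

We divide part number $y$ of $Z_i$ into $s^{g-1}$ classes $Z_i(x)$ of size $s^{g(\ell-1)}$, one for each $x\in[s]^g$ with $x_{j(i)}=y$. If $\ell=1$, we do this arbitrarily. If $\ell\ge2$, Lemma~\ref{lem:comb} lets us make all but at most $2^s$ of these classes combs with $s$ parts. Exactly $s^{g-2}\ge2^s$ of the available indices $x$ satisfy
\[
x_1+\dots+x_g\equiv i\pmod s ,
\]
and we give such indices to the exceptional classes. Since $s\ge2g+1$, each $x$ is exceptional for at most one $i$. Hence $(Z_1(x),\dots,Z_{2g+1}(x))$ is a bundle of order $\ell-1$ for every $x$. Label these bundles by induction, using disjoint label sets. Every label now has an index $x\in[s]^g$.

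Let $Y$ be a rooted agreement set with $|Y|\ge2$, and let $\{A,B\}$ be its common root split. Suppose that $x_j$ is not constant on $Y$. By Observation~\ref{obs:comb} in tree $2j-1$, the coordinate $x_j$ equals its minimum over $Y$ throughout one of $A,B$. By the same observation in tree $2j$, it equals its maximum throughout one of $A,B$. These must be different sides, so $x_j$ is constant on each side. This holds for every $j$. Hence each of $A,B$ lies within one bundle of order $\ell-1$, and $|Y|\le2\cdot2^{\ell-1}$. The claim follows.

It remains to divide the given shapes into few bundles. Let $\ell_0=\lfloor\log n/(g\log s)\rfloor$. For $\ell=\ell_0,\dots,1$ in turn, use Lemma~\ref{lem:comb} to remove bundles of order $\ell$ for as long as at least $2^ss^{g\ell-1}$ leaves remain in each shape. The leaves left at the end form bundles of order $0$. Each stage $\ell\ge0$ begins with fewer than $2^ss^{g(\ell+1)-1}$ leaves, so it produces fewer than $2^ss^{g-1}$ bundles. Label all bundles as in the claim, using disjoint label sets. Then every rooted agreement set has size at most $2^ss^{g-1}\sum_{\ell\le\ell_0}2^\ell\le 2^{s+1}s^{g-1}2^{\ell_0}$.
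\end{proof}

To pass to unrooted agreement we spend a few more shapes on excluding long paths. The next proof combines the classical extremal example for several linear orders (see~\cite{Kruskal}) with a planarity argument from~\cite{SS,MT}.

\begin{lemma}\label{lem:paths}
Any $q$ shapes with $n$ leaves can be labeled so that every path in a common unrooted subtree has at most $3^qb^2$ edges, where $b=\lceil n^{1/2^q}\rceil$.
\end{lemma}
\begin{proof}
Take as labels $n$ vectors with entries in $[b]$, whose $2^q$ coordinates are indexed by $\sigma\in\{-1,1\}^q$ in a fixed order. If $x$ and $y$ first differ in coordinate $\sigma$, declare $x<_iy$ when $\sigma_i(y_\sigma-x_\sigma)>0$. Each $<_i$ is a linear order. Draw the $i$th shape in the plane and label its leaves from left to right according to $<_i$.

A path with $p$ edges in a common unrooted subtree yields a common unrooted caterpillar with more than $p$ leaves. List these leaves along its spine. In a plane drawing, their cyclic order runs forward along one side of the spine and backward along the other. Their left-to-right order therefore consists of at most three monotone runs. Passing to the longest run in each tree in turn, we obtain a subsequence of length at least $p/3^q$ that is monotone in every order $<_i$.

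Let $\eta\in\{-1,1\}^q$ record the directions of monotonicity. Any two terms of the subsequence first differ in coordinate $\eta$ or $-\eta$. These two coordinates thus determine a term, and $p/3^q\le b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By taking $c$ large, we may assume that $k$ is large. Put
\[
q=\lceil3\log k\rceil,\qquad g=\lfloor(k-q-1)/2\rfloor,\qquad s=\lfloor(g-2)\log k\rfloor .
\]
Then $s\ge k\ge2g+1$ and $2^s\le k^{g-2}\le s^{g-2}$. Using one label set, label $2g+1$ shapes by Lemma~\ref{lem:allshapes}, another $q$ shapes by Lemma~\ref{lem:paths}, and any remaining shape arbitrarily. Lemma~\ref{lem:unroot} gives
\[
\mast=O_k\big(n^{1/(g\log s)+2/k^3}\big).
\]
Here $g=k/2-O(\log k)$ and $\log s=\lambda(k)-O(1)$. So the exponent equals $2/\big(k(\lambda(k)+O(1))\big)$ with an absolute implied constant. Increasing $c$ absorbs the constant factor when $n$ is large.
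\end{proof}

\section{Asymptotics of $\rmast_k(n,h)$}
Corollary~\ref{cor:depth} is also sharp when $k$ is fixed and the height grows. In this regime the difference between $\kappa_k$ and $k/2$ matters.

\begin{theorem}\label{thm:rooted}
Let $k\ge2$ and $8\log n\le h\le n$, and put $C=h/\log n$. Then
\[
n^{1/(\kappa_k(\lambda(C)+3\log k+9))}\le\rmast_k(n,h)\le4\,n^{1/(\kappa_k(\lambda(C)-2))}.
\]
\end{theorem}

The lower bound is Corollary~\ref{cor:depth} with $K=Ck$. For the upper bound we use nested caterpillars.

\bparagraph{Set up}
Let the leaves be words of length $D$ over an ordered alphabet of size $s$. A tree \emph{reads} the digits in a prescribed order as follows. It starts as a caterpillar with one leaf for each value of the first digit to be read. Each leaf is then replaced by a caterpillar for the next digit, and so on. A digit is read \emph{upward} if its values increase away from the root, and \emph{downward} if they decrease. The height of such a tree is at most $(s-1)D$.

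\begin{observ}\label{obs:read}
Let $|Y|\ge2$, and consider the first digit in the reading order that is not constant on $Y$. One side of the root split of $Y$ consists of the words that minimize this digit if it is read upward, and of the words that maximize it if it is read downward.
\end{observ}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rooted}]
Put $s=\lfloor\frac12C\log C\rfloor$ and $D=\lceil\log n/\log s\rceil$. Then $C\le s\le n$ and $\log s\ge\lambda(C)-2$. Also $sD\le2s\log n/\log s\le h$. We construct trees on $[s]^D$ and restrict them to any $n$ leaves.

Let $g=\lfloor k/2\rfloor$ and $g'=\lceil k/2\rceil$. For $j\in[g]$, the trees $T_{2j-1}$ and $T_{2j}$ read the digits $j,j+g,j+2g,\dots$ first and the remaining digits afterwards. The tree $T_{2j-1}$ reads upward and $T_{2j}$ reads downward. If $k$ is odd, $T_k$ reads the digits $D,D-1,\dots,1$ upward.

For $|Y|\ge2$, let $p$ be the largest integer such that the first $gp$ digits are constant on $Y$. If $k$ is odd, let $q$ be the largest integer such that the last $q$ digits are constant on $Y$; otherwise let $q=0$. Put $r(Y)=D-gp-q\ge1$ and $\rho=2^{1/\kappa}$. We show by induction on $|Y|$ that a rooted agreement set satisfies $|Y|\le\rho^{\,r(Y)+g}$.

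Let $\{A,B\}$ be the common root split of $Y$. If $j\in[g]$ and digit $gp+j$ exists and is not constant on $Y$, then it is the first non-constant digit for both $T_{2j-1}$ and $T_{2j}$. By Observation~\ref{obs:read}, it is constant on $A$ and on $B$. Hence $p$ increases on every side with at least two leaves. If $k$ is odd, then $T_k$ shows that digit $D-q$ is constant on one side, say $A$. So $r(A)\le r(Y)-g'$ and $r(B)\le r(Y)-g$ whenever these are defined. It follows that
\[
|A|\le\rho^{\,r(Y)+g-g'},\qquad|B|\le\rho^{\,r(Y)} .
\]
These bounds also hold for single leaves, because $r(Y)\ge1$. By~\eqref{eq:kappa} they add up to $\rho^{\,r(Y)+g}$, which completes the induction.

Finally, $\kappa\ge g\ge1$ gives $\rho^{D+g}\le\rho^{g+1}n^{1/(\kappa\log s)}\le4\,n^{1/(\kappa\log s)}$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:unroot}, the unrooted problem has the same logarithmic asymptotics when $k$ is fixed, $h/\log n\to\infty$ and $\log h=o(\sqrt{\log n})$. At larger heights the two problems differ, as the next section shows.
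\end{remark}

\section{Asymptotics of $\mast(n,h)$}
We return to two unrooted trees and allow every height. Throughout this section $n$ is large and $L=\log n$.

\begin{theorem}\label{thm:two}
\leavevmode
\begin{itemize}
\item[(i)] Fix $\theta\in(0,1]$ and let $d=\lceil1/\theta\rceil$. Then
\[
\mast(n,n^\theta)=\Theta\!\left(\frac{(\log n)^d}{(\log\log n)^{d-1}}\right).
\]
\item[(ii)] Uniformly for $\lceil L\rceil\le h\le n$, with $H=\log(2h/L)$,
\[
\log\mast(n,h)=\Theta\!\left(\frac LH\,\log\Big(2+\frac{H^2}{L}\Big)\right).
\]
\end{itemize}
\end{theorem}

The proof of part (i) uses the unrestricted case as a black box.

\begin{prop}[Markin~\cite{Markin}]\label{prop:markin}
Any two trees on the same $r$ leaves have an unrooted agreement set of size $\Omega(\log r)$.
\end{prop}

We start with the construction behind both upper bounds.

\begin{lemma}\label{lem:product}
Let $s_i,q_i\ge2$ be integers and $e_i=\lceil\log s_i/\log q_i\rceil$ for $i\in[b]$. There are two trees with $\prod_is_i$ leaves and height at most $\sum_is_i$ such that
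\[
\mast\le\max_{j\in[b]}\ 2e_jq_j\prod_{i>j}(e_i+1).
\]
\end{lemma}
\begin{proof}
First consider one triple $(s,q,e)$ and the leaf set $\{0,\dots,s-1\}$. The first tree is the caterpillar whose labels increase away from the root. The second reads the $e$ digits of the base-$q$ expansion downward, most significant first, and is restricted to this leaf set. Both heights are less than $s$.

The common subtrees are caterpillars, and the second tree has height at most $e(q-1)$. So $\mast\le2eq$. Now let $y_1<\dots<y_t$ be a rooted agreement set with $t\ge2$. The first tree shows that its root split is $\{y_1\},\{y_2,\dots,y_t\}$. By Observation~\ref{obs:read}, the side containing $y_t$ has more constant leading digits than the whole set. Repeating this argument gives $\rmast\le e+1$.

Next take the product of the $b$ pairs. That is, in each tree of the first pair, replace every leaf by a copy of the corresponding tree of the product of the remaining pairs. A rooted agreement set projects to a rooted agreement set of the first pair, and its fibers are rooted agreement sets of the remaining product. Hence $\rmast\le\prod_i(e_i+1)$.

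Let $Y$ be an unrooted agreement set, and let $j$ be the first coordinate that is not constant on $Y$. The projection of $Y$ to this coordinate is an unrooted agreement set of the $j$th pair. Each fiber is a \emph{rooted} agreement set, because a leaf of $Y$ outside the fiber marks its root in both trees. This gives the stated bound.
\end{proof}

For the lower bounds, let $T$ and $S$ have height at most $h$, and suppose that $\mast(T,S)<m$. We show that this assumption forces large rooted agreement sets inside every large set of leaves.

\begin{lemma}\label{lem:onetree}
Let $Y_1,Y_2$ be disjoint sets, each with at least $N>0$ leaves, in a tree of height at most $h$. Then there are separated sets $A,B$, one inside $Y_1$ and the other inside $Y_2$, with $|A|\ge N/(2h)$ and $|B|\ge N/4$.
\end{lemma}
\begin{proof}
Walk down from the root. Step to a child whenever its sibling holds fewer than $|Y_i|/(2h)$ leaves of $Y_i$ for both $i=1$ and $i=2$. More than half of each $Y_i$ stays below the current node, so the walk stops at an internal node. Let $v$ be its child with the larger share of $Y_2$, and let $u$ be the other child.

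If $u$ holds at least $|Y_1|/(2h)$ leaves of $Y_1$, take these as $A$ and the leaves of $Y_2$ below $v$ as $B$. Otherwise, since the walk stopped, $u$ holds at least $|Y_2|/(2h)$ leaves of $Y_2$, and so does $v$. In this case let $B$ be the larger share of $Y_1$, and let $A$ be the leaves of $Y_2$ below the other child.
\end{proof}

\begin{lemma}\label{lem:binomial}
Put $a=\log(8m^2)$, and let $j\ge1$ and $t\ge0$ be integers. If $\log|Y|\ge ta+(j-1)\log h$, then $Y$ contains a rooted agreement set of size at least $\binom{t+1}{j}$.
\end{lemma}
\begin{proof}
We use induction on $t$. The case $t=0$ is trivial, so let $t\ge1$; then $|Y|\ge2$. In each of $T|Y$ and $S|Y$, follow the path from the root that always enters a largest child. The subtrees hanging off this path, together with its final leaf, are the \emph{teeth} of the tree.

Suppose that all teeth of both trees have fewer than $|Y|/(2m^2)$ leaves. Repeatedly pick a leaf and discard its teeth in both trees. This yields more than $m^2$ leaves on which both trees are caterpillars, contrary to Observation~\ref{obs:cat}. So one of the trees has a tooth with at least $|Y|/(2m^2)$ leaves, and the sibling of that tooth is at least as large.

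Apply Lemma~\ref{lem:onetree} to these two sets in the other tree. We obtain nonempty sets $A,B\subseteq Y$, separated in both trees, with
\[
|B|\ge2^{-a}|Y|,\qquad|A|\ge2^{-a}|Y|/h .
\]
By induction, $B$ contains a rooted agreement set of size $\binom tj$, and $A$ contains one of size $\binom t{j-1}$. For $j=1$ the latter is a single leaf. Observation~\ref{obs:glue} lets us take their union.
\end{proof}

Applied to all of $X$, Lemma~\ref{lem:binomial} falls short of part (i) by a factor $\log L$. To recover this factor we find many separated sets, each smaller than $X$ by little more than a single factor $h$.

\begin{lemma}\label{lem:many}
Let $r$ be an integer with $m^2\le r$ and $4r^4\le n$. There are $r$ sets, pairwise separated in both $T$ and $S$, each with at least $n/(32r^7h)$ leaves.
\end{lemma}
\begin{proof}
For $2\le z\le n$, call a node \emph{$z$-large} if it has more than $n/z$ leaves below it. The \emph{$z$-pieces} of a tree are the leaf sets of those children of $z$-large nodes that are not themselves $z$-large. They partition $X$, are pairwise separated, and have at most $n/z$ leaves each. There are fewer than $z$ minimal large nodes, and every large node lies on the path from the root to one of them. So there are at most $2zh$ pieces. Put $z=2r^3$.

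\smallskip
\emph{Case 1: $T$ has at least $r$ minimal $z$-large nodes.} Let $Z_1,\dots,Z_r$ be the leaf sets of $r$ of them. For $i=1,\dots,r$ in turn, we choose a new $(2zr)$-piece of $S$. The pieces chosen earlier cover fewer than $n/(2z)$ leaves, so more than $n/(2z)$ leaves of $Z_i$ lie in unused pieces. There are at most $4zrh$ pieces, so an unused one contains at least $n/(8z^2rh)=n/(32r^7h)$ leaves of $Z_i$. Choose that piece. These $r$ intersections are the required sets.

\smallskip
\emph{Case 2: $T$ has fewer than $r$ minimal $z$-large nodes.} The $z$-pieces of $T$ with fewer than $n/(4zh)$ leaves cover less than half of $X$. Hence at least $z/2=r^3$ pieces have at least $n/(4zh)$ leaves. Among them, $r^2$ pieces $Z_1,\dots,Z_{r^2}$ hang off the path from the root to a single minimal large node. Leaves taken from distinct sets $Z_i$ thus form a caterpillar in $T$.

Draw $S$ in the plane and scan its leaves from left to right. As soon as the current interval contains at least $|Z_i|/r^2$ leaves of some set $Z_i$ that has not been served, call these leaves $Z_i'$, declare $Z_i$ served, and start a new interval. An unserved set has fewer than $|Z_i|/r^2$ leaves in each earlier interval, so every set is eventually served. The sets $Z_i'$ lie in disjoint intervals and have at least $n/(8r^5h)$ leaves each.

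The nodes $v_i=\lca_S(Z_i')$ are distinct. Indeed, if two of them coincided, both intervals would contain the last leaf of the left subtree of that node. Suppose that $r$ of these nodes form a chain. For each node $v_i$ of the chain, pick a leaf of $Z_i'$ that is not below the child leading to the next node; for the lowest node pick any leaf of $Z_i'$. These $r\ge m^2$ leaves form a caterpillar in both trees, contrary to Observation~\ref{obs:cat}.

So every chain has fewer than $r$ nodes, and the $r^2$ nodes can be divided into fewer than $r$ antichains. One of these has at least $r$ nodes. The corresponding sets $Z_i'$ are pairwise separated in both trees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
Let $h=n^\theta$. For the upper bound put $s=\lfloor h/(2d)\rfloor$. Apply Lemma~\ref{lem:product} to the pairs $(s_i,q_i)$ given by
\[
\big((4d)^d,2\big),\qquad(s,2),\qquad\text{and then $d-1$ copies of }\big(s,\lceil\sqrt L\rceil\big).
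\]
The resulting trees have height at most $h$ and at least $h^d\ge n$ leaves, so we may restrict them to $n$ leaves. Here $e_1=O(1)$, $e_2=O(L)$, and $e_i=O(L/\log L)$ for $i\ge3$. The terms $j=1,2$ of the maximum are $O(L(L/\log L)^{d-1})$. The other terms are $O(\sqrt L\,(L/\log L)^{d-1})$.

For $d=1$ the lower bound is Proposition~\ref{prop:markin}. Let $d\ge2$ and $\delta=1-(d-1)\theta>0$. We may assume that $\mast(T,S)<m:=L^d$. Apply Lemma~\ref{lem:many} with $r=\lfloor n^{\delta/10}\rfloor$. Since $L=(d-1)\log h+\delta L$, each of the resulting sets $Z$ satisfies
\[
\log|Z|\ge L-\log h-0.7\,\delta L-5\ge(d-2)\log h+\delta L/4 .
\]
Use Lemma~\ref{lem:binomial} with $j=d-1$ and $t=\lfloor\delta L/(4a)\rfloor$, noting that $a=O(\log L)$. It gives a rooted agreement set of size $\Omega((L/\log L)^{d-1})$ inside each $Z$. Pick one leaf from each of these $r$ agreement sets. By Proposition~\ref{prop:markin}, $\Omega(\log r)=\Omega(L)$ of the picked leaves form an unrooted agreement set. By Observation~\ref{obs:glue}, so does the union of the corresponding rooted agreement sets. Its size is $\Omega(L(L/\log L)^{d-1})$.
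\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(ii)]
Put $\Delta=L/H\ge1$ and $x=H^2/L=H/\Delta$. We must show that $\log\mast(n,h)=\Theta(\Delta\log(2+x))$.

\emph{Lower bound.} Corollary~\ref{cor:depth} with $K=2^H$ gives $\log\mast(n,h)\ge\Delta/11$, which suffices for $x\le256$. Let $x>256$, so that $\log h\le2H$, and suppose that $\mast(T,S)<m:=x^{\Delta/8}$. Then $a=\log(8m^2)\le\Delta\log x$. Put $j=\lceil\Delta/4\rceil\le\Delta$ and $t=\lfloor L/(2a)\rfloor$. We have $ta+(j-1)\log h\le L$ and
\[
\frac{t+1}{j}\ge\frac{L}{2\Delta^2\log x}=\frac{x}{2\log x}\ge\sqrt x .
\]
Lemma~\ref{lem:binomial} now gives an agreement set of size $\binom{t+1}j\ge x^{j/2}\ge m$, a contradiction. Hence $\log\mast(n,h)\ge\frac18\Delta\log x$.

\emph{Upper bound.} If $h<8L$, then $\log\mast(n,h)\le L=O(\Delta)$. If $h\ge8L$ and $x\le1$, then $\log h=O(\sqrt L)=O(\Delta)$. In that case Theorem~\ref{thm:rooted} with $k=2$ and Lemma~\ref{lem:unroot} give $\log\mast(n,h)=O(\Delta)$.

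Finally let $x>1$, so that $\Delta<\sqrt L$. Apply Lemma~\ref{lem:product} to $b=\lceil2\Delta\rceil$ copies of the pair $(s,q)=(\lfloor2^H\rfloor,2^{\lceil\Delta\rceil})$. The resulting trees have at least $2^{bH/2}\ge n$ leaves and height at most $2bh/L\le h$. Every $e_i$ is at most $x+1$, and therefore
\[
\log\mast(n,h)\le\log(2q)+b\log(x+2)=O\big(\Delta\log(2+x)\big).\qedhere
\]
\end{proof}

\end{document}
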